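\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Sign rules for the cross correlation between two superconducting leads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The currents in two terminals of a noninteracting normal conductor are never
positively correlated. For two superconducting terminals fed through a resonant
level, a positive correlation has been predicted and attributed to the bunching
of electron pairs. We study this normal-superconductor-superconductor (N-S-S)
geometry for an arbitrary coherent conductor. We prove that the cross
correlation, averaged over the phase difference of the superconductors, is never
positive, at any voltage and temperature, and that no other phase distribution
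has this property. At zero phase difference and with time-reversal symmetry we
obtain the correlation in closed form, as a sum over pairs of transmission
eigenchannels. At small bias it is nonnegative for every beam splitter if the
Andreev reflection eigenvalues of the open channels all lie below
$(9-\sqrt{17})/16$ or all lie above $(9+\sqrt{17})/16$. Both thresholds are
optimal, as are the upper and lower bounds that we derive in terms of the mean
currents. Above the gap the correlation of a short conductor cannot increase
with voltage. For the resonant level it is largest exactly at the gap.
\end{abstract}

\maketitle

\section{Introduction}

The sign of a cross correlation is one of the simplest probes of quantum
statistics. Thermal light divided by a beam splitter gives positively correlated
intensities, as Hanbury Brown and Twiss (HBT) observed~\cite{hbt}. Electrons do
the opposite. B\"uttiker proved that the zero-frequency correlation between two
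different terminals of a noninteracting normal conductor is never
positive~\cite{buttiker}, and the negative sign has been measured~\cite{exp}.
Superconductivity removes this restriction. With one superconducting source and
two normal outputs both signs are possible~\cite{anantram,nns}, although the
correlation remains negative in diffusive contacts without proximity
effect~\cite{nagaev}.

Wang and Wang~\cite{wang} reversed the geometry, so that a normal lead feeds two
superconductors. Their splitter was a single resonant level, and the
superconductors had equal phases. They showed that at zero temperature the cross
correlation is positive for $eV<\Delta$, and they interpreted this as the
bunching of singlet pairs acting as composite bosons. Above the gap they found
numerically that the correlation falls and can become negative. Correlations
involving several superconductors have since been computed for diffusive
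structures carrying a supercurrent~\cite{stenberg}, for incoherent and coherent
multiple Andreev reflection~\cite{duhot,riwar}, and for
quartets~\cite{melin,melin26}. There is also a general Green's function scheme,
which is evaluated numerically for each device~\cite{jacquet}, and there are
recent uncertainty relations for the noise of hybrid conductors~\cite{tur}. We
know of no general theorem on the sign of the correlation between two
superconducting currents.

Does the positive sign belong to the electron pairs, or to the particular
splitter? And what takes the place of B\"uttiker's theorem? We answer both
questions for arbitrary noninteracting conductors. B\"uttiker's theorem survives
after an average over the phase difference, so a positive correlation always
depends on phase coherence between the two condensates. Even at zero phase
difference and small bias, two channels are enough to make the correlation
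negative, and we find the exact condition under which this cannot happen. The
tool for the second result is an extension to two superconductors of the
eigenchannel formulas for the conductance~\cite{beenakker} and
noise~\cite{dejong,fauchere} of an N-S junction. The subgap formula of
Ref.~\cite{wang} is recovered as a special case, and the fall above the gap is
proved.

\section{Theoretical formulation}

We consider a coherent conductor without interactions and with spin-independent
scattering. Leads 2 and 3 are BCS superconductors at zero potential, with gaps
$\Delta_\alpha$ and phases $\phi_\alpha$. We write $\phi=\phi_2-\phi_3$ and
$\partial_\alpha=\partial/\partial\phi_\alpha$. Lead 1 is normal. For the moment
it may stand for several reservoirs with different voltages and temperatures.
All leads have finitely many channels. The conductor, including any barriers at
the interfaces, has a unitary normal-state scattering matrix $s(E)$, which need
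not be symmetric.

We use the Nambu basis of spin-up electrons and spin-down holes, with Pauli
matrices $\tau_x,\tau_z$, and let $\Pi_\alpha$ project onto the channels of lead
$\alpha$. We move the phases into the conductor by a gauge transformation. The
amplitudes $u$ entering it and $w$ leaving it then obey $w=\hat s u$, where
\begin{equation}
\hat s=U\diag[s(E),s^*(-E)]\,U^\dagger,\qquad
U=\exp[\tfrac i2\tau_z(\phi_2\Pi_2+\phi_3\Pi_3)].
\label{shat}
\end{equation}
At the interface with superconductor $\alpha$ we have the usual
relations~\cite{btk,beenakker}
\begin{align}
&u_\alpha=a\tau_x w_\alpha, && |E|<\Delta_\alpha,\nonumber\\
&u_\alpha=a\tau_x w_\alpha+\sqrt{1-a^2}\,c_\alpha,\quad
o_\alpha=\sqrt{1-a^2}\,w_\alpha-a\tau_x c_\alpha, && |E|>\Delta_\alpha .
\label{interface}
\end{align}
Here $c_\alpha$ and $o_\alpha$ are the incoming and outgoing quasiparticle
amplitudes. The Andreev amplitude is $a=\exp[-i\arccos(E/\Delta_\alpha)]$ inside
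the gap and $a=[E-\mathrm{sgn}(E)(E^2-\Delta_\alpha^2)^{1/2}]/\Delta_\alpha$
outside. These equations define the full unitary scattering matrix $S$, which
maps $(u_1,c_2,c_3)$ to $(w_1,o_2,o_3)$. As usual we leave out bound states that
are decoupled from all reservoirs, which carry a static supercurrent.

The model of Ref.~\cite{wang} is the case of equal gaps and
\begin{equation}
s(E)=1-\frac{i\gamma\gamma^T}{E-\epsilon_0+i\gamma^T\gamma/2},\qquad
\gamma=(\sqrt{\Gamma_1},\sqrt{\Gamma_2},\sqrt{\Gamma_3})^T .
\label{dot}
\end{equation}
Indeed, closing lead $\alpha$ with Eq.~(\ref{interface}) gives the level the
self-energy
$-\frac i2\Gamma_\alpha(1+a\tau_x)(1-a\tau_x)^{-1}
=-\frac i2\Gamma_\alpha(E+\Delta\tau_x)/\sqrt{E^2-\Delta^2}$ used there. Its
off-diagonal elements acquire factors $e^{\pm i\phi_\alpha}$ when the phases are
restored.

Let $A_\alpha(E)$ be the Hermitian matrix of the charge flux into lead $\alpha$.
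For incoming vectors $\psi,\psi'$ with amplitudes $(u,w,o)$ and $(u',w',o')$,
\begin{equation}
\psi^\dagger A_\alpha\psi'
=w^\dagger\tau_z\Pi_\alpha w'-u^\dagger\tau_z\Pi_\alpha u' .
\label{flux}
\end{equation}
Let $f$ be the diagonal matrix of occupations of the incoming waves. Wick's
theorem gives the standard expression~\cite{buttiker,anantram}
\begin{equation}
P_{\alpha\beta}\equiv\frac12\int dt\,
\langle\{\Delta I_\alpha(t),\Delta I_\beta(0)\}\rangle
=\frac{e^2}{h}\int dE\;p_{\alpha\beta},\qquad
p_{\alpha\beta}=\re\Tr[fA_\alpha(1-f)A_\beta].
\label{noise}
\end{equation}
This normalization agrees with Ref.~\cite{wang} and is half the usual noise
power.

The flux is a phase derivative of the scattering matrix,
\begin{equation}
A_\alpha=-2iS^\dagger\partial_\alpha S .
\label{deriv}
\end{equation}
Relations of this type are familiar from persistent currents and
pumps~\cite{akkermans}. To check it here, differentiate the primed solution at
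fixed $\psi'$. Equation~(\ref{interface}) is unitary and contains no phases, so
$u^\dagger\partial_\alpha u'+o^\dagger\partial_\alpha o'
=w^\dagger(\Pi_2+\Pi_3)\partial_\alpha w'$. From $w=\hat su$ we have
$w^\dagger\partial_\alpha w'=u^\dagger\partial_\alpha u'
+u^\dagger\hat s^\dagger(\partial_\alpha\hat s)u'$. Together these give
$\psi^\dagger S^\dagger(\partial_\alpha S)\psi'
=u^\dagger\hat s^\dagger(\partial_\alpha\hat s)u'$. Finally,
Eq.~(\ref{shat}) implies
$-2i\hat s^\dagger\partial_\alpha\hat s
=\hat s^\dagger\tau_z\Pi_\alpha\hat s-\tau_z\Pi_\alpha$, which reproduces
Eq.~(\ref{flux}).

Now let $\nu=SfS^\dagger$ be the density matrix of the outgoing waves, so that
$\partial_\alpha\nu=\frac i2S[A_\alpha,f]S^\dagger$. Expanding the commutators
shows that
$p_{23}=-\frac12\Tr([A_2,f][A_3,f])+\re\Tr[f(1-f)A_2A_3]$. Hence
\begin{equation}
p_{23}=2\Tr(\partial_2\nu\,\partial_3\nu)
+4\re\Tr[f(1-f)\,\partial_2S^\dagger\,\partial_3S].
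\label{central}
\end{equation}
This is our first central formula. It holds at all voltages, temperatures and
phases.

Two symmetries restrict its phase dependence. Let $Q=\tau_z\Pi_1$. Its eigenvalue
$Q_j$ is $+1$ or $-1$ for an electron or hole in lead 1, and $0$ for a wave in a
superconductor. By Eqs.~(\ref{shat}) and (\ref{interface}),
\begin{align}
\phi_{2,3}\to\phi_{2,3}+\chi:&\quad S\to e^{-i\chi Q/2}Se^{i\chi Q/2},
\label{sym1}\\
\phi_\alpha\to\phi_\alpha+2\pi:&\quad S\to(1-2\Pi_\alpha)S(1-2\Pi_\alpha).
\label{sym2}
\end{align}
Since $f$ is diagonal, $\nu$ transforms in the same way. Thus $p_{23}$ is a
$2\pi$-periodic function of $\phi$ alone. Equation~(\ref{sym1}) also gives
current conservation, $A\equiv A_2+A_3=Q-S^\dagger QS$.

Next let lead 1 be a single reservoir with $eV>0$, at zero temperature. For
$0<E<eV$, $f$ projects onto the incoming electrons of lead 1, and for $E>eV$ it
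vanishes. Negative energies contribute equally, by particle-hole symmetry.
Therefore
\begin{equation}
\frac{dP_{\alpha\beta}}{dV}=\frac{2e^3}{h}\,p_{\alpha\beta}(eV),\qquad
\frac{dI_\alpha}{dV}=\frac{2e^2}{h}\Tr[fA_\alpha(eV)],
\label{diff}
\end{equation}
with $f$ equal to that projector.

We can evaluate $p_{23}$ completely when $\phi_2=\phi_3=0$ and $s=s^T$
(time-reversal symmetry). We assume that the gaps are equal and that the
conductor is short, meaning that $s$ does not depend on energy. These last two
assumptions are unnecessary for $V\to0$, where only $s(0)$ and $a=-i$ enter.

The block of $s$ that describes reflection on the superconducting side has the
polar decomposition $v\rho v^T$. Here $v$ is unitary,
$\rho=\diag(\rho_n)$, and $\rho_n=\sqrt{1-T_n}$. The index $n$ runs over all
channels of leads 2 and 3, so some transmission eigenvalues $T_n$ may vanish. We
call those channels closed. The $T_n$ characterize transmission from lead 1 to
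both superconductors together. The division between the two is described by the
orthogonal projector
\begin{equation}
q=v^\dagger\Pi_2v,
\end{equation}
which we call the splitter. Every choice of $v$ is realized by some symmetric
unitary $s$ with the given $T_n$.

On the superconducting side write $w=(vx,v^*y)$ and $u=(v^*x',vy')$. In suitable
bases for the incoming waves, the equations decouple in $n$:
\begin{equation}
x=\sqrt T\,u_e+\rho x',\quad y=\sqrt T\,u_h+\rho y',\quad
x'=ay+\sqrt{1-a^2}\,c_e,\quad y'=ax+\sqrt{1-a^2}\,c_h .
\label{channel}
\end{equation}
Here $u_{e,h}$ come from lead 1, and $c_{e,h}$ are absent inside the gap. The
flux into lead 2 is
$x^\dagger qx+y'^\dagger qy'-y^\dagger q^*y-x'^\dagger q^*x'$. For lead 3 we
replace $q$ by $1-q$. Put $b=a^2$, $d_n=1-b\rho_n^2$, $g_n=\sqrt{T_n}/d_n$ and
$\tilde g_n=\sqrt{1-b}/d_n$. The solutions $(x,y',y,x')$ for unit incoming
amplitudes are
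\begin{align}
u_e:&\ \ g_n(1,\,a,\,a\rho_n,\,b\rho_n), &
u_h:&\ \ g_n(a\rho_n,\,b\rho_n,\,1,\,a),\nonumber\\
c_e:&\ \ \tilde g_n(\rho_n,\,a\rho_n,\,a\rho_n^2,\,1), &
c_h:&\ \ \tilde g_n(a\rho_n^2,\,1,\,\rho_n,\,a\rho_n).
\label{solutions}
\end{align}
The element of $A_2$ between the occupied wave $u_e$ in channel $m$ and an empty
wave in channel $n$ has the form $Fq_{mn}-F'q_{mn}^*$. Inside the gap the only
empty wave is $u_h$, and
\begin{equation}
(F,F')=2g_m^*g_n\,(a\rho_n,\;a^*\rho_m).
\label{Fsub}
\end{equation}
Outside the gap $a$ is real, and there are three empty waves:
\begin{align}
u_h:&\quad(F,F')=g_mg_n\,a(1+b)\,(\rho_n,\;\rho_m),\nonumber\\
c_e:&\quad(F,F')=g_m\tilde g_n\,\big((1+b)\rho_n,\;b\rho_m(1+\rho_n^2)\big),
\nonumber\\
c_h:&\quad(F,F')=g_m\tilde g_n\,a\,\big(1+\rho_n^2,\;(1+b)\rho_m\rho_n\big).
\label{Fabove}
\end{align}
Define $K^\pm_{mn}=\sum|F\mp F'|^2$, summed over the empty waves.
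Equation~(\ref{noise}) becomes
\begin{equation}
p_{23}=\sum_mK^+_{mm}q_{mm}(1-q_{mm})
-\sum_{m\ne n}\big[K^+_{mn}(\re q_{mn})^2+K^-_{mn}(\im q_{mn})^2\big].
\end{equation}
The mixed terms, proportional to $\im(F^*F')\re q_{mn}\im q_{mn}$, have dropped
out. They vanish outside the gap and are antisymmetric in $m,n$ inside it. Since
$q^2=q$, we have $q_{mm}(1-q_{mm})=\sum_{n\neq m}|q_{mn}|^2$. This yields our
second central formula,
\begin{equation}
p_{23}=\sum_{m<n}\big[D^+_{mn}(\re q_{mn})^2+D^-_{mn}(\im q_{mn})^2\big],\qquad
D^\pm_{mn}=K^+_{mm}+K^+_{nn}-K^\pm_{mn}-K^\pm_{nm}.
\label{pair}
\end{equation}
The coefficient $D^\pm_{mn}$ depends only on $T_m$, $T_n$ and $E/\Delta$. The
splitter enters through nonnegative weights.

\section{Result and discussion}

We begin with the general conductor and then turn to zero phase difference.

\medskip\noindent
{\bf Result 1.} {\it For every conductor, all gaps, and all voltages and
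temperatures of the normal reservoirs,
\begin{equation}
\int_0^{2\pi}\frac{d\phi}{2\pi}\,P_{23}(\phi)\le0 .
\label{average}
\end{equation}
Conversely, for every nonuniform probability measure $\mu$ on the circle there
is a conductor with $\int P_{23}\,d\mu>0$.}
\medskip

To prove Eq.~(\ref{average}), fix $E$. By Eq.~(\ref{sym1}), $S$ is determined by
a rational function of $e^{i\phi/2}$. This function is bounded on the unit
circle and is therefore smooth there. Expand
\[
S_{ij}=\sum_{k_2,k_3\in\mathbb Z}S_{ij}^{(k)}e^{i(k_2\phi_2+k_3\phi_3)/2},
\]
and similarly $\nu_{ij}$. The integer $k_\alpha$ counts the charge left in
superconductor $\alpha$. By Eqs.~(\ref{sym1}) and (\ref{sym2}), every nonzero
coefficient of either matrix satisfies two rules:
\begin{itemize}
\item[(a)] $k_2+k_3=Q_j-Q_i$;
\item[(b)] $k_\alpha$ is odd if and only if exactly one of the waves $i,j$
belongs to lead $\alpha$.
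\end{itemize}
Suppose that $k_2k_3>0$. Then (a) gives $|k_2|+|k_3|=|Q_j-Q_i|\le2$, which
forces $k_2=k_3=\pm1$ and $|Q_j-Q_i|=2$. Both waves thus belong to lead 1. By
(b), $k_2$ and $k_3$ are then even, a contradiction. So $k_2k_3\le0$ for every
coefficient. Parseval's identity applied to Eq.~(\ref{central}) now gives
\begin{equation}
\int_0^{2\pi}\frac{d\phi}{2\pi}\,p_{23}
=-\sum_{i,j,k}|k_2k_3|\Big[\tfrac12|\nu_{ij}^{(k)}|^2
+f_j(1-f_j)|S_{ij}^{(k)}|^2\Big]\le0 .
\label{sumrule}
\end{equation}
The integrals over $E$ and $\phi$ may be interchanged, because
$p_{23}\le\frac14\Tr[fA(1-f)A]$ and the right-hand side is integrable. This
proves Eq.~(\ref{average}).

For the converse, a nonuniform $\mu$ has a nonzero Fourier coefficient. Hence
$\int\cos(\ell\phi+\vartheta)\,d\mu<0$ for some integer $\ell\ge1$ and some
$\vartheta$. Take one chiral channel that starts and ends in lead 1 and passes
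through a row of beam splitters with scattering matrices
$\big(\begin{smallmatrix}\rho&\sqrt T\\ \sqrt T&-\rho\end{smallmatrix}\big)$,
$\rho=\sqrt{1-T}$. The second port of each ends on a superconductor. At $E=0$, a
beam splitter attached to lead $\alpha$ acts on the chiral channel as
\[
W_\alpha(\beta)=\begin{pmatrix}\cos\beta&-ie^{-i\phi_\alpha}\sin\beta\\
-ie^{i\phi_\alpha}\sin\beta&\cos\beta\end{pmatrix},\qquad
\sin\beta=\frac{T}{2-T}.
\]
We have $W_2(\pi/2)W_3(\pi/2)=-\diag(e^{-i\phi},e^{i\phi})$. So $m$ such pairs
and a phase shifter produce $Z=\pm\diag(e^{-i\xi},e^{i\xi})$ with
$\xi=m\phi+\vartheta/2$. Choose $S=W_2(\beta)ZW_\alpha(\varepsilon\beta)$, with
$(\alpha,m)=(2,\ell/2)$ for even $\ell$ and $(\alpha,m)=(3,(\ell+1)/2)$ for odd
$\ell$. At zero temperature,
\[
\nu_{he}=-i\beta e^{i\phi_2}\big[1+\varepsilon e^{i(\ell\phi+\vartheta)}\big]
+O(\beta^3),
\]
while the derivatives of the diagonal elements of $\nu$ are $O(\beta^2)$.
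Equation~(\ref{central}) gives, uniformly in $\phi$,
\[
p_{23}=-4\ell\varepsilon\beta^2
\big[\cos(\ell\phi+\vartheta)+(\ell+1)\varepsilon\big]+O(\beta^4).
\]
Its average over $\mu$ is positive if we take first $\varepsilon>0$ and then
$\beta$ small. By Eq.~(\ref{diff}) the same holds for $P_{23}$ at small $V$.
This completes the proof.

For vanishing gaps $P_{23}$ does not depend on $\phi$, and Eq.~(\ref{average})
is B\"uttiker's theorem. The inequality is strict whenever the mean current in
lead 1 depends on $\phi$. That current is $(e/h)\int dE\,\Tr[Q(f-\nu)]$, so some
$\nu_{ii}$ must then have a coefficient with $k_2=-k_3\neq0$. The content of
rules (a) and (b) is that a single scattering event cannot add charge to both
superconductors. A positive $P_{23}$ comes entirely from interference between
amplitudes with different $k$. Such interference is also responsible for the
negative quasiprobabilities in the counting statistics of Josephson
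junctions~\cite{belzig}.

The resonant level illustrates this. Take $\epsilon_0=0$, $\Gamma_2=\Gamma_3$
and $E=0$, and put $\eta=2\Gamma_2/\Gamma_1$ and $z=\eta\cos(\phi/2)$.
Equation~(\ref{dot}) gives $S_{ee}=(z^2-1)/(z^2+1)$ and
$S_{he}=-2ize^{i(\phi_2+\phi_3)/2}/(z^2+1)$. From Eq.~(\ref{central}),
\begin{equation}
p_{23}=\frac{4\eta^2}{(1+z^2)^2}
\left[\Big(\frac{1-z^2}{1+z^2}\Big)^2\cos^2\frac\phi2-\sin^2\frac\phi2\right].
\end{equation}
At $\phi=0$ this is the nonnegative value of Ref.~\cite{wang}. It is negative
throughout $\pi/2<\phi<3\pi/2$. For $\eta\to0$ it reduces to $4\eta^2\cos\phi$,
which saturates Eq.~(\ref{average}) to leading order.

From here on we set $\phi=0$ and assume time-reversal symmetry, zero temperature
and a single normal reservoir. We first consider the linear regime $V\to0$,
where the conductor is otherwise arbitrary. Let $R_n=T_n^2/(2-T_n)^2$ be the
Andreev reflection eigenvalues~\cite{beenakker}.

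\medskip\noindent
{\bf Result 2.} {\it Write $R_n=\cos^2\theta_n$ with $0\le\theta_n\le\pi/2$. For
a pair of channels put $X=\cos(\theta_m+\theta_n)$ and
$Y=\cos(\theta_m-\theta_n)$. In the linear regime, $P_{23}\ge0$ for every
splitter if and only if each pair with $T_m\neq T_n$ satisfies
\begin{equation}
2X^2(1+Y)\ge X+Y .
\label{criterion}
\end{equation}
In particular this holds if all nonzero $R_n$ are at most $R_-$, or all are at
least $R_+$, where
\begin{equation}
R_\pm=\frac{9\pm\sqrt{17}}{16}.
\end{equation}
For every $R$ between $R_-$ and $R_+$ there is a two-channel conductor with both
eigenvalues arbitrarily close to $R$ and with $P_{23}<0$.}
\medskip

At $E=0$ we have $\rho_n=\tan(\theta_n/2)$ and
$g_n^2=\cos\theta_n\cos^2(\theta_n/2)$. Equation~(\ref{Fsub}) gives
\begin{equation}
K^\pm_{mn}=4\cos\theta_m\cos\theta_n\sin^2\frac{\theta_m\pm\theta_n}{2}.
\label{K0}
\end{equation}
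The diagonal terms $K^+_{nn}=4R_n(1-R_n)$ are those of de Jong and
Beenakker~\cite{dejong}. The off-diagonal terms appear only when there are two
superconductors. Equation~(\ref{K0}) shows that $D^-_{mn}\ge D^+_{mn}$. We now
use
\[
2\cos\theta_m\cos\theta_n=X+Y,\qquad
K^+_{mm}+K^+_{nn}=2(X^2+Y^2)-4X^2Y^2,
\]
to find
\begin{equation}
D^+_{mn}=2(1-Y)\big[2X^2(1+Y)-X-Y\big].
\label{D0}
\end{equation}
By Eq.~(\ref{pair}), condition (\ref{criterion}) is sufficient. It is also
necessary. If it fails for the pair $m,n$, choose $q$ with
$q_{mm}=q_{nn}=q_{mn}=\frac12$ and with no other off-diagonal elements. Then
$p_{23}=D^+_{mn}/4<0$.

It remains to locate the thresholds. A pair containing a closed channel $n$ has
$D^\pm_{mn}=4R_m(1-R_m)\ge0$. For other pairs, the bracket in Eq.~(\ref{D0}) is
linear in $Y\in[0,1]$. It equals $X(2X-1)$ at $Y=0$ and $4X^2-X-1$ at $Y=1$. The
latter has the roots $X_\pm=(1\pm\sqrt{17})/8=2R_\pm-1$, and $X_-<0$,
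$X_+>\frac12$. Both end values are therefore nonnegative for $X\le X_-$ and for
$X\ge X_+$. If $R_m,R_n\le R_-$ then $X\le X_-$, and if $R_m,R_n\ge R_+$ then
$X\ge X_+$. Finally, let two distinct eigenvalues approach $R\in(R_-,R_+)$. Then
$Y\to1$ and $X\to2R-1\in(X_-,X_+)$, so the bracket becomes negative. This proves
Result 2.

The thresholds correspond to normal-state transmissions $T_-\simeq0.711$ and
$T_+\simeq0.950$. Any conductor whose transmission eigenvalues are all below
$T_-$ thus gives $P_{23}\geq0$ at small bias, whatever its geometry or number of
channels. On the other hand, $T_1=1$ and $T_2=2/5$ give $D^+_{12}=-33/64$. Any
real mixing of these two channels makes the correlation negative, although only
Cooper pairs enter the superconductors.

\medskip\noindent
{\bf Result 3.} {\it In the linear regime, with $I=I_2+I_3>0$,
\begin{equation}
-2\lambda\,\frac{eI_2I_3}{I}\le P_{23}\le2\,\frac{eI_2I_3}{I},\qquad
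\lambda=\sup_{|X|\le Y<1}\frac{(1-Y)[X+Y-2X^2(1+Y)]}{2(1+XY)} .
\label{bounds}
\end{equation}
Neither constant can be improved, and $0.138<\lambda\le0.140$.}
\medskip

Equations~(\ref{diff}) and (\ref{solutions}) give
$I_2=(4e^2V/h)\sum_mR_mq_{mm}$, and $I_3$ follows from $q\to1-q$. Since
$R_m+R_n=1+XY$, Eqs.~(\ref{K0}) and (\ref{D0}) imply
\[
-4\lambda(R_m+R_n)\le D^+_{mn}\le D^-_{mn}\le4(R_m+R_n).
\]
Moreover, by the Cauchy-Schwarz inequality,
\[
\sum_{m<n}(R_m+R_n)|q_{mn}|^2=\sum_mR_mq_{mm}(1-q_{mm})
\le\frac{h}{4e^2V}\,\frac{I_2I_3}{I}.
\]
Inserting these in Eq.~(\ref{pair}) proves the bounds. The upper one is
approached by one closed channel and one channel with $T\to0$. The lower one is
reached by two channels at the maximizing point $(X,Y)$, with all elements of
$q$ equal to $\frac12$.

To enclose $\lambda$, note that the ratio in Eq.~(\ref{bounds}) exceeds $0.138$
at $(X,Y)=(0.14,0.425)$. For $X\le0$ it is at most $Y(1-Y)/2\le1/8$. For $X>0$
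it is at most $0.14$ provided that
\[
2(1-Y^2)X^2-(1-1.28Y)X+(Y-\tfrac12)^2+0.03\ge0 .
\]
This is evident if $1.28Y\ge1$. Otherwise it suffices to show that
$(1-1.28Y)^2\le8(1-Y^2)[(Y-\frac12)^2+0.03]$. For $Y=\frac12-t$ with $t\ge0$,
the right side is at least $6t^2+0.18$. This exceeds $(0.36+1.28t)^2$, because
$0.36^2/0.18+1.28^2/6<1$. For $Y\ge\frac12$ the left side is at most
$0.36(1-Y)\le0.24(1-Y^2)$, which is at most the right side.

We now raise the voltage, for a short conductor with equal gaps. The small-bias
rule does not extend through the whole gap. For two channels with the same
$0<T<1$, Eq.~(\ref{Fsub}) gives $D^+=0$ and
$D^-=32|g|^4\rho^2(1-2E^2/\Delta^2)$. With $\im q_{12}\ne0$, the slope
$dP_{23}/dV$ therefore turns negative at $eV=\Delta/\sqrt2$, however small $T$
is. Above the gap the sign of the slope is universal.

\medskip\noindent
{\bf Result 4.} {\it For every short conductor with equal gaps,
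$dP_{23}/dV\le0$ at all $eV>\Delta$.}
\medskip

Here $0<b<1$. Put $\delta=\rho_n-\rho_m$, $\zeta=1-b\rho_m\rho_n$ and
$B_n=\rho_n^2+b$. Apart from their prefactors, the last two differences $F-F'$
in Eq.~(\ref{Fabove}) are $\rho_n\zeta+b\delta$ and $a(\zeta+\rho_n\delta)$.
Using $\zeta^2=d_md_n+b\delta^2$, we obtain
\[
K^+_{mn}=\frac{T_m}{d_m^2d_n^2}\Big\{b(1+b)^2T_n\delta^2
+(1-b)\big[B_n(d_md_n+2b\delta^2)+4b\rho_n\zeta\delta\big]\Big\}.
\]
In particular $K^+_{mm}=(1-b)T_mB_m/d_m^2$. In $d_m^2d_n^2D^+_{mn}$, the terms
with no explicit factor $\delta$ combine into
\[
(1-b)(T_md_n-T_nd_m)(B_md_n-B_nd_m)=-(1-b)^2(1+b^2)(T_m-T_n)^2 .
\]
For the other terms we use $T_m\rho_n-T_n\rho_m=\delta(1+\rho_m\rho_n)$. The
result is
\begin{align}
d_m^2d_n^2D^+_{mn}={}&-(1-b)^2(1+b^2)(T_m-T_n)^2\nonumber\\
&-2b\delta^2\Big\{(1+b)^2T_mT_n
+(1-b)\big[T_mB_n+T_nB_m+2\zeta(1+\rho_m\rho_n)\big]\Big\}.
\label{Dabove}
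\end{align}
By Eq.~(\ref{Fabove}), $D^-_{mn}$ is the same expression with
$\rho_m\to-\rho_m$. Every term is nonpositive for either sign of $\rho_m$, which
proves Result 4. At high voltage $b\to0$ and $D^\pm_{mn}\to-(T_m-T_n)^2$, which
is the normal-state result.

The resonant level is not a short conductor, so we treat energy-dependent
scattering separately. Let $G_\alpha=dI_\alpha/dV$ and $G=G_2+G_3$.

\medskip\noindent
{\bf Result 5.} {\it Let lead 1 have one channel, with Andreev reflection
probability $R\neq0$ at $E=eV$, and let $s(E)$ have any energy dependence. Below
both gaps,
\begin{equation}
\frac{dP_{\alpha\beta}}{dV}=2e(1-R)\,\frac{G_\alpha G_\beta}{G},\qquad
\alpha,\beta\in\{2,3\}.
\label{single}
\end{equation}
For the resonant level (\ref{dot}) with any $\epsilon_0$ and any positive
$\Gamma_1,\Gamma_2,\Gamma_3$, the correlation $P_{23}(V)$ is largest at
$eV=\Delta$ and decreases strictly above it.}
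\medskip

Below the gaps $S$ is a $2\times2$ matrix. Time-reversal symmetry gives
$S(\phi_2,\phi_3)^T=S(-\phi_2,-\phi_3)$, so $\partial_2S$ and $\partial_3S$ are
antisymmetric at zero phase. Antisymmetric $2\times2$ matrices are all
proportional to each other. Hence $A_\alpha=\kappa_\alpha A$, and
$\kappa_\alpha$ is real because both matrices are Hermitian. From
$A=Q-S^\dagger QS$ we find $A_{ee}=2R$ and $|A_{eh}|^2=4R(1-R)$.
Equation~(\ref{diff}) then gives $G=4e^2R/h$, $\kappa_\alpha=G_\alpha/G$, and
Eq.~(\ref{single}).

For the resonant level the phases enter only through
$\Gamma_2e^{i\phi_2}+\Gamma_3e^{i\phi_3}$. Thus
$\kappa_\alpha=\Gamma_\alpha/\Gamma_S$ with $\Gamma_S=\Gamma_2+\Gamma_3$, and
\[
P_{23}=\frac{4e^2}{h}\,\kappa_2\kappa_3\int_{-eV}^{eV}dE\,R(1-R)
\qquad(eV<\Delta).
\]
This is the formula of Ref.~\cite{wang}, and it is nondecreasing in $V$.

Above the gap, note that Eq.~(\ref{dot}) has one open and one closed channel on
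the superconducting side. The splitter is real and independent of energy, with
$q_{11}=\kappa_2$ and $q_{12}^2=\kappa_2\kappa_3$. Hence
$p_{23}=\kappa_2\kappa_3(K_{11}-K_{12})$, where $K_{1n}=\sum|F-F'|^2$ as before.
In the open channel, Eq.~(\ref{channel}) holds with different complex amplitudes
for electrons and holes. The hole reflection amplitude is
$\rho_h=1-i\Gamma_S/[E+\epsilon_0+i(\Gamma_1+\Gamma_S)/2]$. An incoming electron
produces $(x,y',y,x')=g(1,a,a\rho_h,b\rho_h)$ with some $g\neq0$. Its
probabilities for Andreev reflection and quasiparticle transmission are
\[
R=b|g|^2(1-|\rho_h|^2),\qquad T_q=(1-b)|g|^2(1+b|\rho_h|^2).
\]
From $A=Q-S^\dagger QS$ we have
$K_{11}=(A^2)_{ee}-A_{ee}^2=T_q+4R-(T_q+2R)^2$. The overlap with the waves
$c_{e,h}$ of Eq.~(\ref{solutions}) in the closed channel, $\rho_2=1$, gives
\[
K_{12}=\frac{|g|^2}{1-b}\Big[|1+b-2b\rho_h|^2+b|2-(1+b)\rho_h|^2\Big]
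=T_q+4R+\frac{4b(1+b)}{1-b}\,|g|^2|1-\rho_h|^2 .
\]
Finally $|1-\rho_h|^2=(\Gamma_S/\Gamma_1)(1-|\rho_h|^2)$ and
$(1+b)/(1-b)=E/\sqrt{E^2-\Delta^2}$. Therefore, at $E=eV>\Delta$,
\begin{equation}
\frac{dP_{23}}{dV}=-\frac{2e^3}{h}\,\frac{\Gamma_2\Gamma_3}{\Gamma_S^2}
\left[(T_q+2R)^2+\frac{4\Gamma_S}{\Gamma_1}\,
\frac{E\,R}{\sqrt{E^2-\Delta^2}}\right]<0 .
\end{equation}
This proves Result 5. It accounts for the fall above the gap that was found
numerically in Ref.~\cite{wang}, and it shows that $P_{23}(V)$ changes sign at
most once.

Equation~(\ref{single}) also shows what the positive subgap correlation means.
The differential noise matrix has rank one, so the two superconductors receive
fixed fractions of one fluctuating current. There is no partition noise, which
would be present if each pair chose one output at random.

To summarize, the HBT correlation between two superconducting leads obeys
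B\"uttiker's sign rule on average over the phase difference, and the uniform
average is the only one for which this is always true. A positive value is
therefore a sign of coherence between the two condensates, and is not by itself
evidence of Bose bunching. At zero phase difference the correlation is a sum
over pairs of eigenchannels. This gives an exact criterion for its sign and
optimal bounds on its size at small bias, and a fixed sign for its slope above
the gap. All of these results assume noninteracting quasiparticles and
superconductors at a common potential. The first can be tested by joining the
two superconductors into a loop and measuring $P_{23}$ over one flux period.

\end{document}
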